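\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title{Exponential growth of Reeb periodic orbits on sutured manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the topology of a sutured $3$-manifold can force chaotic Reeb dynamics. If a taut atoroidal sutured manifold cannot be built from a product by attaching solid tori, then every adapted contact form, degenerate or not, has periodic orbits in exponentially many free homotopy classes, and its Reeb flow has positive topological entropy. Among taut atoroidal manifolds, this covers all acylindrical ones except products. As an application, we give a condition on the dividing sets of a thickened surface under which the chaos created by bypass attachments cannot be removed.
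\end{abstract}

\maketitle

\section{Introduction}

We study the periodic orbits that the topology of a $3$-manifold with convex boundary imposes on all of its Reeb vector fields. For taut atoroidal manifolds we obtain an alternative. Either the manifold is assembled from a product and solid tori, or the number of periodic orbits grows exponentially, even when they are counted up to homotopy. We assume neither non-degeneracy nor tightness.

Contact structures on manifolds with boundary are modified, one step at a time, by Honda's bypass attachments \cite{Honda}. Vaugon \cite{Vaugon} showed that the periodic orbits created by a bypass correspond to cyclic words in the Reeb chords of the attaching arc, so that a single bypass typically produces a horseshoe. In her computations, however, almost all these orbits cancel in contact homology. This raises the question of when the chaos belongs to the manifold and not to the chosen contact form.

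On closed manifolds, the question goes back to Colin and Honda \cite{CH}, who conjectured exponential growth in the hyperbolic case. Alves \cite{Alves} related homotopical growth to entropy. Colin, Dehornoy and Rechtman \cite{CDR} proved that non-degenerate Reeb flows have positive entropy unless the manifold is a graph manifold. Cristofaro-Gardiner and Edtmair \cite{CGE} recently constructed Birkhoff sections for all Reeb flows, which opens the degenerate case to surface dynamics. Much less is known with boundary. Colin, Ghiggini and Honda \cite{CGH} proved that a taut sutured manifold with no Reeb periodic orbit is a product. Their isomorphism with sutured Floer homology gives further lower bounds, but these are finite numbers. For contact structures associated with foliations, Colin and Honda \cite{CHsurvey} relate the orbits to end-periodic maps. To our knowledge, no topological condition was known to force infinitely many orbits for all adapted forms on an atoroidal sutured manifold.

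The closed argument does not carry over. There, zero entropy yields a decomposition along tori into Seifert pieces. With boundary, the surfaces separating the recurrent parts of the flow have arbitrary genus, and no such decomposition results. We replace it with a sweep-out of the manifold by norm-minimising surfaces, and show that without exponential growth these surfaces cannot leave a malnormal subgroup. We use the theorem of \cite{CGE} and the transverse surface theorem of Landry, Minsky and Taylor \cite{LMT}. The idea of closing up to a fibred manifold is borrowed from their work on end-periodic maps \cite{LMTend}, and our sweep-out is in the spirit of Morgan's study of round handles \cite{Morgan}.

\subsection*{Outline} The results are stated in Section \ref{s:results}, and the tools we quote are collected in Section \ref{s:tools}. Section \ref{s:thick} treats thickened surfaces. In Section \ref{s:sketch}, we reduce the main theorem to Proposition \ref{p:key} and sketch its proof. The details occupy Sections \ref{s:close}, \ref{s:sweep} and \ref{s:count}.

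\section{Main results}\label{s:results}

\subsection{Sutured manifolds and adapted forms}
A \emph{sutured manifold} $(M,\Gamma)$ is a compact connected oriented $3$-manifold with corners, whose boundary is the union of two surfaces $R_\pm$ and of annuli $\Gamma\times[-1,1]$. We require that $\Gamma\neq\emptyset$, that $\partial R_\pm=\Gamma\times\{\pm1\}$, and that $R_\pm$ have no closed component. It is a \emph{product} if it is diffeomorphic to $R_+\times[-1,1]$ with its obvious sutures. We assume that
\begin{itemize}
\item[(H1)] $(M,\Gamma)$ is \emph{taut} \cite{Gabai}: $M$ is irreducible, and $R_\pm$ are incompressible and minimise the Thurston norm in $H_2(M,\Gamma\times[-1,1])$;
\item[(H2)] $M$ is \emph{atoroidal}: $\pi_1(M)$ contains no $\Z^2$.
\end{itemize}

A contact form $\alpha$ is \emph{adapted} if its Reeb vector field $X$ points out of $M$ along $R_+$, points into $M$ along $R_-$, and is a positive multiple of $\partial_t$ along $\Gamma\times[-1,1]$. This includes the sutured contact forms of \cite{CGHH}. A form adapted to a smooth convex boundary, as in \cite{Vaugon}, becomes adapted in our sense after deleting the short Reeb chords near the dividing set.

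Let $N_\alpha(T)$ be the number of free homotopy classes of loops in $M$ that contain a periodic orbit of period at most $T$. We say that $\alpha$ has \emph{exponential growth} if there is $c>0$ such that $N_\alpha(T)\geq e^{cT}$ for all large $T$. The \emph{entropy} of $\alpha$ is the topological entropy of the flow on the compact set of orbits that never leave $M$.

\subsection{Main theorem}
A \emph{solid torus extension} of a submanifold $P\subset M$ is a union $P\cup V$, where $V$ is a $\pi_1$-injective solid torus and $P\cap V$ is either $\partial V$ or a non-empty union of $\pi_1$-injective annuli in $\partial V$. We call $(M,\Gamma)$ \emph{round} if finitely many such extensions lead from a collar of $R_+$ to the complement of a collar of $R_-$.

\begin{theorem}\label{t:main}
Under conditions (H1) and (H2), if $(M,\Gamma)$ is not round, then every adapted contact form has exponential growth and positive entropy.
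\end{theorem}

In particular, an adapted form with finitely many simple periodic orbits can only exist on a round manifold. Such forms do exist on solid tori and on invariant neighbourhoods of convex surfaces \cite{Golovko,Vaugon}. The theorem is false for general non-singular flows, whose periodic orbits can be destroyed with plugs \cite{Kuperberg}.

\subsection{Two applications}
A surface $S$ in the boundary of a $3$-manifold is \emph{acylindrical} if every $\pi_1$-injective map of an annulus with boundary on $S$ is homotopic into $S$ relative to its boundary.

\begin{theorem}\label{t:acyl}
Under conditions (H1) and (H2), assume that $R_+$ is acylindrical. Then either $(M,\Gamma)$ is a product, or every adapted contact form has exponential growth and positive entropy.
\end{theorem}

For instance, the second alternative holds for a hyperbolic knot exterior cut along a totally geodesic Seifert surface of minimal genus, such as those of \cite{AS}. The next result concerns the setting of \cite{Vaugon}. Two multi-curves \emph{fill} a surface if every essential closed curve has positive geometric intersection with one of them.

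\begin{corollary}\label{c:thick}
Let $\Sigma$ be a closed surface of genus at least $2$. Let $\xi$ be a tight contact structure on $\Sigma\times[0,1]$ with convex boundary and dividing sets $\Gamma_0$ and $\Gamma_1$. Assume that $\Gamma_0$ and $\Gamma_1$ fill $\Sigma$, and that neither contains two parallel curves. Then every adapted contact form for $\xi$ has exponential growth and positive entropy.
\end{corollary}

Thus, once a sequence of bypasses has moved the dividing set into such a position, no change of contact form removes the chaos.

\begin{remark}
Our results concern orbits and their homotopy classes. We do not prove that these orbits survive in sutured contact homology, so the homological form of the Colin--Honda conjecture is not settled here. Nor do we claim that every round manifold carries a Reeb flow of zero entropy.
\end{remark}

\section{Flows and surfaces}\label{s:tools}

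We use freely the annulus theorem, Haken finiteness and the characteristic submanifold \cite{Jaco}, as well as Thurston's hyperbolisation of Haken manifolds.

\subsection{Birkhoff sections}
A \emph{Birkhoff section} is a compact immersed surface whose boundary covers periodic orbits, whose interior is embedded and transverse to the flow, and which meets every orbit segment of some fixed length.

\begin{theorem}[Cristofaro-Gardiner and Edtmair {\cite[Theorem 1]{CGE}}]\label{t:birkhoff}
Every Reeb flow on a closed connected $3$-manifold has a Birkhoff section.
\end{theorem}

The complement of the boundary orbits is then the mapping torus of the first return map. It therefore carries a function $\theta$ with values in $\R/\Z$ such that $d\theta(X)>0$ and $\theta^{-1}(0)$ is the interior of the section.

\subsection{The Euler class of a fibration}\label{s:euler}
Let $N$ be a compact oriented $3$-manifold fibred over the circle, and let $\zeta$ be the tangent plane field of the fibres. A torus transverse to the fibres is called \emph{vertical}. Along such a torus, $\zeta$ is trivialised by its intersection with the tangent plane. A compact oriented surface $S$ with boundary on vertical tori thus has a relative Euler number $e(S)$. This number is additive under cutting along vertical tori, and it vanishes if $S$ lies in a vertical torus.
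\begin{itemize}
\item[(E1)] Suppose that $S$ is positively transverse to a flow which is positively transverse to the fibres and tangent to the tori containing $\partial S$. Then $e(S)=\chi(S)$.
\item[(E2)] Suppose that the fibre has negative Euler characteristic. Then every properly embedded $S$ without sphere or disc components satisfies $|e(S)|\leq-\chi(S)$ \cite{Thurston}.
\item[(E3)] Suppose that the monodromy is pseudo-Anosov and that $S$, as in (E2), satisfies $e(S)=\chi(S)$. Then $[S]$ lies in the closed cone over the fibred face, and so pairs non-negatively with the periodic orbits of the suspension flow \cite{Thurston,Fried}.
\end{itemize}

\subsection{Veering triangulations}\label{s:veering}
Let $N$ be the mapping torus of a pseudo-Anosov map of a compact surface with boundary, and let $\psi$ be the suspension flow. Remove open \emph{tubes} around the singular orbits and around $\partial N$, and denote the result by $N^\circ$. Its boundary consists of vertical tori.

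Agol \cite{Agol} decomposed $N^\circ$ into truncated ideal tetrahedra, whose faces form a cooriented branched surface $\tau$. The \emph{dual graph} has one vertex in each tetrahedron and one directed edge through each face. Around each edge of the triangulation, it consists of two directed paths from the tetrahedron below to the tetrahedron above.
\begin{itemize}
\item[(V1)] Every surface $S$ carried by $\tau$ satisfies $e(S)=\chi(S)$, and its boundary curves are essential in $\partial N^\circ$.
\item[(V2)] Every directed loop of the dual graph is homotopic in $N^\circ$ either to a regular periodic orbit of $\psi$, possibly multiply covered, or into $\partial N^\circ$.
\end{itemize}
Property (V1) holds because $\tau$ can be made transverse to $\psi$ \cite[Theorem 5.1]{LMTflows}. For (V2), recall from \cite{Gueritaud} that the lifted tetrahedra correspond to the maximal singularity-free rectangles in the completed universal cover of the punctured fibre. Crossing a face upward makes the rectangle narrower and taller. The deck transformation of a directed loop therefore maps a rectangle across itself, and so has a fixed point in it. This point is either regular or a point of the completion, which gives the two cases.

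\begin{theorem}[Landry, Minsky and Taylor {\cite[Theorems A and E]{LMT}}]\label{t:tst}
Let $S\subset N$ be a properly embedded oriented surface which minimises the Thurston norm and has no null-homologous union of components. Assume that $S$ pairs non-negatively with the periodic orbits of $\psi$. Then, after an isotopy, $S\cap N^\circ$ is carried by $\tau$, and $S$ meets the tubes in meridian discs and annuli.
\end{theorem}

The annuli in a solid tube have the slope of the stable leaves, which is not meridional. Hence $e$ vanishes on all these annuli, and it equals $\pm1$ on the discs.

\section{Thickened convex surfaces}\label{s:thick}

\begin{proof}[Proof of Corollary \ref{c:thick}]
The manifold $\Sigma\times[0,1]$ is irreducible and atoroidal. It is taut because it carries a tight contact structure \cite{HKM}. Both boundary components meet $R_+$, so $R_+$ is disconnected and the sutured manifold is not a product. By Theorem \ref{t:acyl}, it remains to show that $R_+$ is acylindrical.

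Consider a $\pi_1$-injective annulus with boundary on $R_+$. If it joined the two boundary components, its core would be homotopic off both $\Gamma_0$ and $\Gamma_1$, which is excluded. So both of its ends lie on $\Sigma\times\{i\}$ for some $i$.

Since $\Gamma_i$ has no contractible or parallel components, we may take it to be geodesic for a hyperbolic metric. The lifts of the components of $R_+\cap(\Sigma\times\{i\})$ are then convex subsets of the hyperbolic plane. They are disjoint, since only one side of each dividing curve lies in $R_+$. A lift of the annulus ends on two of them, and both contain the axis of its core. They therefore coincide, and the annulus is homotopic into $R_+$.
\end{proof}

\section{Sketch of proof of the main theorem}\label{s:sketch}

From now on, $(M,\Gamma)$ satisfies (H1) and (H2), and $\alpha$ is an adapted form. A taut ball is a product, so we assume that $M$ is not a ball. Then $R_\pm$ have no disc component, and the sutures are $\pi_1$-injective.

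\subsection{Capping the sutures}
Let $B$ be a compact connected surface of genus $2$ with $\partial B=\Gamma$, and set
\[\wh M=M\cup(B\times[-1,1]),\qquad G=\pi_1(\wh M).\]
We extend $X$ to $\wh M$ by a positive multiple of $\partial_t$. This creates no periodic orbit. The boundary of $\wh M$ consists of two closed connected surfaces $\wh R_\pm$.

Gluing along product annuli preserves tautness \cite[Lemma 3.12]{Gabai}. Thus $\wh M$ is irreducible, and $\wh R_\pm$ are incompressible and norm-minimising. The Euler class $e$ of $T\wh M/X$ takes the value $\chi(\wh R_\pm)$ on $\wh R_\pm$. As these surfaces are homologous, they have the same genus.

The boundary subgroups of $\pi_1(B)$ form a malnormal family, so $G$ contains no $\Z^2$. By hyperbolisation, its abelian subgroups are cyclic and its maximal cyclic subgroups are malnormal.

\subsection{Slabs}
A \emph{slab} is a submanifold $P\subset M$ obtained from a collar of $R_+$ by solid torus extensions, whose frontier $S$ is incompressible, has no sphere, disc or torus component, and satisfies $\chi(S)=\chi(R_+)$. We denote by $M'$ the closure of $M\setminus P$. It is a sutured manifold lying between $S$ and $R_-$, possibly disconnected and with closed components in $S$. Adding the corresponding parts of $B\times[-1,1]$ to $P$, $S$ and $M'$ gives $\wh P$, $\wh S$ and $\wh M'$. Note that $\wh P$ is connected.

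\begin{lemma}\label{l:slab}
There is a slab whose frontier is acylindrical in $M'$.
\end{lemma}

\begin{proof}
Start with a collar of $R_+$. If $S$ is not acylindrical in $M'$, the annulus theorem gives an embedded $\pi_1$-injective annulus $A\subset M'$, with boundary on $S$, which is not homotopic into $S$. Add a neighbourhood of $A$ to $P$. The new frontier has the same homology class and the same Euler characteristic. It has no sphere or disc component, because $\partial A$ is essential in $S$.

A torus component of the new frontier is compressible by (H2), and it contains a loop which is essential in $M$. It therefore bounds a $\pi_1$-injective solid torus. This solid torus lies outside $P$, since every component of $P$ meets $R_+$, and we add it to $P$. The remaining frontier is norm-minimising, hence incompressible. We have obtained a new slab.

The successive surfaces $\wh S$ can be made disjoint, and they are closed and incompressible in $\wh M$. The region between two consecutive ones contains $A$, which remains essential after capping. So this region is not a product. By Haken finiteness, the process stops.
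\end{proof}

\begin{proposition}\label{p:key}
Let $P$ be a slab whose frontier is acylindrical in $M'$. If $M'$ is not a product, then $\alpha$ has exponential growth and positive entropy.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:acyl}]
For Theorem \ref{t:main}, apply Proposition \ref{p:key} to the slab of Lemma \ref{l:slab}. If $M'$ were a product, $M$ would be round. For Theorem \ref{t:acyl}, apply it to a collar of $R_+$.
\end{proof}

\subsection{Small surfaces}
We fix $P$ as in Proposition \ref{p:key}, with $M'$ not a product, and we set $Q=\pi_1(\wh P)\subset G$.

\begin{lemma}\label{l:malnormal}
The subgroup $Q$ is malnormal and contains $\pi_1(\wh R_+)$. No conjugate of $Q$ contains $\pi_1(\wh R_-)$.
\end{lemma}

\begin{proof}
The manifold $\wh M$ deformation retracts onto $\wh P\cup_SM'$. Consider the Bass--Serre tree of this splitting. A non-trivial element fixing two vertices of type $\wh P$ fixes two distinct edges at a vertex of type $M'$. It gives a $\pi_1$-injective annulus in $M'$ which is not homotopic into $S$, a contradiction. So $Q$ is malnormal, and it clearly contains $\pi_1(\wh R_+)$.

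Assume that $\pi_1(\wh R_-)$ is conjugate into $Q$. In the tree of the splitting along $\wh S$, this group fixes a vertex of type $\wh M'$ and one of type $\wh P$. It thus fixes an edge at the first vertex. So $\wh R_-$ is homotopic in $\wh M'$ into a component of $\wh S$. By \cite[Lemma 5.3]{Waldhausen}, the component of $\wh M'$ containing $\wh R_-$ is a product.

We have $\chi(\wh S)=\chi(\wh R_-)$, and $\wh S$ contains no sphere or torus. Hence $\wh S$ is connected, and $\wh M'$ is a product. The annuli along which $B\times[-1,1]$ is attached are incompressible and join its two ends, so they are vertical up to isotopy. Thus $M'$ is a product, a contradiction.
\end{proof}

Let $\mathcal F$ be the family consisting of the conjugates of $Q$ and of the maximal cyclic subgroups of $G$ that are not conjugate into $Q$. By malnormality, two distinct members of $\mathcal F$ intersect trivially, and each member is its own normaliser. A connected subset of $\wh M$ is \emph{small} if the image of its fundamental group lies in a member of $\mathcal F$. Any subset with abelian image is small, and so is $\wh R_+$. By Lemma \ref{l:malnormal}, $\wh R_-$ is not small.

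\begin{lemma}\label{l:glue}
Let $C\subset\wh M$ be a closed connected incompressible surface. If some family of disjoint circles cuts $C$ into small pieces, then $C$ is small.
\end{lemma}

\begin{proof}
A circle which is trivial in $G$ bounds a disc in $C$. Absorb each maximal such disc into the adjacent piece, which stays small. If no circle remains, we are done.

Otherwise, each lifted piece in the universal cover of $C$ has a non-trivial stabiliser, which lies in a unique member of $\mathcal F$. The stabilisers of adjacent pieces share a non-trivial element, so this member is the same for all pieces. It is then normalised by $\pi_1(C)$, and so contains $\pi_1(C)$.
\end{proof}

\subsection{Plan}
In Section \ref{s:close}, we glue $\wh R_+$ to $\wh R_-$ and remove finitely many orbits, so that $X$ becomes a suspension flow. In Section \ref{s:sweep}, we use the veering triangulations of the pseudo-Anosov pieces to push $\wh R_+$ down to $\wh R_-$. Each step crosses one strongly connected component of the dual graph. An Euler class computation shows that the intermediate surfaces remain norm-minimising. If all the components crossed were small, Lemma \ref{l:glue} would make $\wh R_-$ small. So one of them carries two non-commuting directed loops. In Section \ref{s:count}, the words in these two loops provide the periodic orbits.

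\section{Closing up the Reeb flow}\label{s:close}

For a diffeomorphism $h:\wh R_+\to\wh R_-$, let $\wh N$ be the closed manifold obtained by joining $\wh R_+$ to $\wh R_-$ through a collar $\wh R_+\times[0,1]$, using $h$. We extend $X$ across the collar by $\partial_t$.

\begin{proposition}\label{p:close}
We can choose $h$ so that the following conditions hold.
\begin{itemize}
\item[(N1)] The manifold $\wh N$ is hyperbolic, and $G$ injects into $\pi_1(\wh N)$.
\item[(N2)] There is an invariant submanifold $N\subset\wh N$ with a map $\theta:N\to\R/\Z$ such that $d\theta(X)>0$. The surface $\theta^{-1}(0)$ has finite type and is a global section with bounded return time.
\item[(N3)] The complement of $N$ is the union of a finite set $L$ of periodic orbits in $M$ and of finitely many open solid tori. Each of these solid tori meets $\wh M$ in the flow-out of a disc of $\wh R_-$.
\end{itemize}
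\end{proposition}

\begin{proof}
\emph{A section.} The plane field $\ker\alpha$ extends to the double $Y$ of $M$. By Eliashberg's relative existence theorem \cite{Eliashberg}, $\alpha$ extends to a contact form on $Y$. Theorem \ref{t:birkhoff} provides a Birkhoff section in $Y$ and an associated function $\theta$.

Let $L$ be the set of boundary orbits of the section that are contained in $M$. The other boundary orbits meet $M$ in finitely many chords from $R_-$ to $R_+$. After shrinking $M$ slightly along the annuli $\Gamma\times[-1,1]$, these chords avoid the annuli. Remove from $\wh M$ the link $L$, a thin open flow tube around each chord, and one more flow tube $D\times[-1,1]$ with $D\subset B$ an open disc. Denote the result by $W$, and set $F_\pm=\wh R_\pm\cap W$.

The function $\theta$ extends over $(B\setminus D)\times\{-1\}$, since its degree on $\partial D$ is free. We choose the extension to have degree $1$ on a curve in a handle of $B$. We then extend it over $(B\setminus D)\times[-1,1]$, increasing in $t$. Now $d\theta(X)>0$ on all of $W$.

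\emph{The gluing map.} The flow identifies the boundary circles of $F_+$ with those of $F_-$, and preserves the degrees of $\theta$ on them. In each of $F_\pm$, choose a subsurface with connected boundary that contains all the genus, including the chosen handle. The class of $\theta$ is primitive on this subsurface. On its planar complement, the class is determined by the boundary degrees.

The mapping class group of the subsurface acts transitively on primitive classes. Hence there is an orientation-preserving diffeomorphism $h:F_+\to F_-$, given by the flow near the boundary, such that $\theta\circ h$ is homotopic to $\theta|_{F_+}$. We extend $h$ over the discs by the flow.

\emph{Hyperbolicity.} By Lemma \ref{l:malnormal}, $\wh M$ is not a product. Its characteristic submanifold therefore meets each of $\wh R_\pm$ in a proper subsurface. So the curves of $\wh R_\pm$ that lie on the boundary of an essential annulus form a bounded subset $\mathcal C_\pm$ of the curve complex.

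Choose two curves which bound one-holed tori in $F_+$ and together fill $\wh R_+$. A suitable product $f$ of Dehn twists along them is pseudo-Anosov on $\wh R_+$, and it acts trivially on $H^1(F_+)$. By \cite{MM}, after replacing $h$ with $h\circ f^k$ for large $k$, we have $h(\mathcal C_+)\cap\mathcal C_-=\emptyset$. An essential torus in $\wh N$ would either lie in $\wh M$ or be cut into essential annuli, and both cases are impossible. So $\wh N$ is Haken and atoroidal, which gives (N1).

\emph{The fibration.} Let $N=W\cup(F_+\times[0,1])$. Since $\theta\circ h$ and $\theta|_{F_+}$ are homotopic, $\theta$ extends over the collar with $\partial_t\theta>0$. We arrange that it increases by at least $1$ along each orbit crossing the collar. Near $L$, the level $\theta^{-1}(0)$ coincides with the Birkhoff section, so it has finite type. It meets every long orbit segment in $M$ and every segment crossing the collar. Hence the return time is bounded.
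\end{proof}

Thus $N$ is the mapping torus of the return map of $X$. The surface $R=F_+\times\{1/2\}$ is transverse to $X$, and cutting $N$ along $R$ gives back $W$. For topological purposes we truncate the ends of $N$ and treat it as a compact fibred manifold.

The Nielsen--Thurston decomposition of the monodromy cuts $N$ along vertical tori into pieces $N_i$. Each piece has a periodic or pseudo-Anosov monodromy, and a suspension flow $\psi_i$.

\begin{lemma}\label{l:nielsen}
Every regular periodic orbit of $\psi_i$ in a pseudo-Anosov piece, simple or not, is freely homotopic in $N$ to a periodic orbit of $X$.
\end{lemma}

\begin{proof}
The corresponding fixed point of an iterate of the Thurston representative forms a Nielsen class of index $\pm1$ \cite{JG}. Its loop is not homotopic into an end of $N$. Along an isotopy to the same iterate of the return map of $X$, every fixed point close enough to a puncture gives a loop homotopic into an end. So our Nielsen class stays in a compact set, and its index is preserved. In particular, it remains non-empty.
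\end{proof}

\section{The sweep-out}\label{s:sweep}

\subsection{Position of $R$}
Let $N^\circ$ be the disjoint union of the manifolds $N_i^\circ$ of Section \ref{s:veering}, over all pseudo-Anosov pieces. Let $\tau$ be the union of their branched surfaces. The \emph{parts} of $R$ are the components obtained by cutting it along $\partial N^\circ$ and along the tori between the pieces.

\begin{lemma}\label{l:position}
After an isotopy, every part $R'$ satisfies $e(R')=\chi(R')$ and is of one of the following kinds:
\begin{enumerate}
\item a surface in $N^\circ$ carried by $\tau$;
\item a disc or an annulus;
\item a surface in a periodic piece whose copy in $F_-$ is homotopic in $W$ into $F_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (E1) applied to $X$, we have $e(R)=\chi(R)$. By (E2), $R$ is norm-minimising, hence essential. Isotope it to meet the tori between the pieces minimally. Every component $R'$ of $R\cap N_i$ is then essential in $N_i$, and $e(R')\geq\chi(R')$ by (E2). Summing over all components shows that each of these inequalities is an equality.

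In a periodic piece, the components are either all annuli or all transverse to the periodic flow. In the second case, $e(R')=\chi(R')<0$ forces each of them to be positively transverse. Flowing from one component to the next gives (3).

In a pseudo-Anosov piece, every component has $e=\chi<0$. So $R\cap N_i$ is norm-minimising and has no null-homologous union of components. By (E3), Theorem \ref{t:tst} applies, and it gives parts of kinds (1) and (2). The carried parts satisfy $e=\chi$ by (V1), and so do the annuli. The discs have $e=\pm1$, and the equality $e(R\cap N_i)=\chi(R\cap N_i)$ forces the sign to be positive.
\end{proof}

We keep $R$ fixed and move the tori, the triangulations and the plane field $\zeta$ by the inverse isotopy. This does not change Euler numbers. The bundle $\zeta$ is isomorphic to $TN/X$, compatibly with the trivialisations along $\partial N$. So $e$ agrees on $W$ with the Euler class of Section \ref{s:sketch}. Each of the discs forming $\wh R_\pm\setminus F_\pm$ is transverse to $X$ and has $e=\chi=1$. We count these discs as parts of $\wh R_\pm$.

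\subsection{Level surfaces}
Let $\wt N$ be the infinite cyclic cover dual to $R$. The lifts $R_k$ of $R$ cut it into copies $W_k$ of $W$, where $W_k$ lies above $R_k$ and below $R_{k+1}$. We identify $W_0$ with $W\subset\wh M$, so that $R_0=F_-$ and $R_1=F_+$.

A tetrahedron of the preimage $\wt N^\circ$ of $N^\circ$ has \emph{height} $k$ if its centre lies in $W_k$. As $R\cap N^\circ$ is carried by $\tau$, the height does not decrease along the directed edges of the dual graph. Only finitely many tetrahedra have height $0$.

Let $A_0,\dots,A_{m-1}$ be the strongly connected components of the dual graph on the tetrahedra of height $0$. We order them so that no edge goes from $A_i$ to $A_j$ when $i<j$. Set
\[E_0=\{\text{tetrahedra of height at least }1\},\qquad E_{j+1}=E_j\cup A_j.\]
No directed edge leaves $E_j$. Let $\partial E_j$ be the union of the faces between $E_j$ and its complement. At each edge of the triangulation, $\partial E_j$ has either no face or exactly one face on each side. It is therefore a compact embedded surface carried by the lift of $\tau$.

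The surfaces $R_1\cap\wt N^\circ$ and $R_0\cap\wt N^\circ$ run once along the faces of $\partial E_0$ and $\partial E_m$ respectively. We may assume that the first lies slightly above $\partial E_0$ and the second slightly below $\partial E_m$. Then every $\partial E_j$ lies in $W_0$.

Attach an exterior collar to $\wh M$ along $\wh R_+$. Let $M_j$ be the union of this collar and of the points of $W_0\cap\wt N^\circ$ that lie on or above $\partial E_j$. Its frontier $S_j$ is a closed surface, which we coorient toward $M_j$. It is homologous to $\wh R_+$, and $S_0$ is isotopic to $\wh R_+$.

\begin{lemma}\label{l:levels}
Every component of $S_j$ is a torus or an incompressible surface of negative Euler characteristic.
\end{lemma}

\begin{proof}
The surface $S_j$ is a union, along circles, of
\begin{itemize}
\item the components of $\partial E_j$;
\item the parts of $\wh R_+$ that lie outside $\wt N^\circ$;
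\item the regions of $\partial\wt N^\circ$ lying between $\partial E_j$ and $R_1$.
\end{itemize}
The regions of the last kind are contained in vertical tori and are bounded by essential curves, by (V1). So they are annuli or tori, and satisfy $e=\chi=0$. The other pieces satisfy $e=\chi$ by (V1) and Lemma \ref{l:position}. Hence $e(C)=\chi(C)$ for every component $C$ of $S_j$.

As $\pi_2(\wh M)=0$, the class $e$ vanishes on spheres, so no component is a sphere. Moreover,
\[\chi(S_j)=e(S_j)=e(\wh R_+)=\chi(\wh R_+).\]
Thus $S_j$ is norm-minimising, and its components of negative Euler characteristic are incompressible.
\end{proof}

\subsection{Two non-commuting loops}

\begin{proposition}\label{p:loops}
There are two directed loops of the dual graph, based at the same tetrahedron of height $0$, whose images in $G$ do not commute.
\end{proposition}

\begin{proof}
Assume the contrary. We first show that $M_{j+1}\setminus M_j$ is small. This set is the union of the tetrahedra of $A_j$ with $\partial E_j$ removed. If it contains an edge of the triangulation, then the tetrahedra of $E_{j+1}$ around that edge all belong to $A_j$, and they form a fan connected through faces. So every loop in $M_{j+1}\setminus M_j$ can be pushed off the edges and into the dual graph of $A_j$. This graph is strongly connected, so its fundamental group is generated by the directed loops at one vertex. By assumption, their images commute. Hence $M_{j+1}\setminus M_j$ is small.

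We now prove by induction that all components of $S_j$ are small. This holds for $S_0$. Assume it for $S_j$, and let $C$ be a component of $S_{j+1}$. If $C$ is a torus, its image is abelian and it is small. Otherwise, $C$ is incompressible by Lemma \ref{l:levels}.

The set $C\cap M_j$ is a subcomplex of $S_j$. Let $K$ be a regular neighbourhood of it in $C$. Each component of $K$ retracts into a component of $S_j$, and is therefore small. Each component of $C\setminus K$ lies in $M_{j+1}\setminus M_j$, and is small as well. By Lemma \ref{l:glue}, $C$ is small. This completes the induction.

Finally, cut $\wh R_-$ into its parts. Those in $\wt N^\circ$ are isotopic to the components of $\partial E_m\subset S_m$, so they are small. By Lemma \ref{l:position}, every other part is a disc, an annulus, or homotopic into $\wh R_+$, so it is small too. By Lemma \ref{l:glue}, $\wh R_-$ is small. Its fundamental group is not cyclic, so it is conjugate into $Q$. This contradicts Lemma \ref{l:malnormal}.
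\end{proof}

\section{Counting periodic orbits}\label{s:count}

\begin{proof}[Proof of Proposition \ref{p:key}]
Let $a$ and $b$ be the loops of Proposition \ref{p:loops}. They project into some $N_i^\circ$. Below, $C$ denotes various constants independent of $n$.

\emph{Conjugacy classes.} By (N1), $a$ and $b$ are non-commuting elements of the cocompact Kleinian group $\pi_1(\wh N)$. After replacing them with powers, they freely generate a Schottky group $H$. The positive words of length $n$ in $a$ and $b$ represent at least $2^n/n$ conjugacy classes of $H$.

A conjugacy class of $H$ that maps to a given class of $\pi_1(\wh N)$ corresponds to a closed lift of the associated geodesic. This lift lies in the compact convex core of $\mathbb H^3/H$, and it is determined by the lift of one point. So there are at most $C$ such classes. Our words therefore represent at least $2^n/(Cn)$ free homotopy classes in $\wh N$, all of length at most $Cn$.

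The finitely many tori of $\partial N_i^\circ$ have cyclic image in $\pi_1(\wh N)$. So at most $Cn$ of these classes come from $\partial N_i^\circ$. Every word is a directed loop. By (V2) and Lemma \ref{l:nielsen}, each remaining class contains a periodic orbit $\gamma$ of $X$ which is homotopic in $N$ to one of our words.

\emph{Periods and position.} The degree of $\theta$ on $\gamma$ is at most $Cn$. By (N2), the period of $\gamma$ is at most $Cn$. The word lies in $W_0$, so $\gamma$ has intersection number $0$ with $R$. As $X$ is transverse to $R$, the orbit $\gamma$ is disjoint from $R$. It is thus a periodic orbit in $\wh M$, that is, a Reeb orbit of $\alpha$ in $M$.

Loops which are not homotopic in $\wh N$ are not homotopic in $M$. We conclude that
\[N_\alpha(Cn)\geq\frac{2^n}{Cn}-Cn\]
for all $n$. Hence $\alpha$ has exponential growth.

\emph{Entropy.} We use the usual separation argument, as in \cite{Alves}. There is $\varepsilon>0$ with the following property. If two periodic orbits have periods at most $T$ that differ by less than $\varepsilon$, and if they stay $\varepsilon$-close during $[0,T]$, then they are freely homotopic in $M$.

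Choose one orbit in each class counted by $N_\alpha(T)$. At least $N_\alpha(T)/(T/\varepsilon+1)$ of them have periods in a common interval of length less than $\varepsilon$. Taking one point on each gives a $(T,\varepsilon)$-separated set of points whose orbits never leave $M$. The entropy of $\alpha$ is therefore positive.
\end{proof}

\end{document}
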